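\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{Lowther's theorem for isotropic martingales\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lowther, a real-valued continuous strong Markov martingale is determined by its one-dimensional marginals. For general martingales this fails already in the plane. We prove that it holds in every dimension for isotropic martingales, that is, for time changes of Brownian motion. This class consists of all continuous martingales when $d=1$ and of the conformal martingales when $d=2$. No assumption is made on the marginals. We also construct the process for weakly continuous square-integrable marginals which increase in the subharmonic order, do not charge polar sets, and satisfy a support condition. Uniqueness rests on an $H^{-1}$ duality estimate, which we formulate through collision measures so that neither densities nor a diffusion coefficient are needed.
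\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Martingales with given marginals}

Kellerer \cite{Ke} showed that a family $(\mu_t)$ of integrable laws on the line is the family of marginals of a Markov martingale exactly when it increases in the convex order. For smooth marginals, Dupire's formula \cite{Du} produces such a martingale as a diffusion. The general picture was clarified by Lowther, who proved the following.
\begin{itemize}
\item Two real-valued continuous strong Markov martingales with the same marginals have the same law \cite[Theorem 1.2]{Lo1}.
\item Such a martingale exists if $(\mu_t)$ increases in the convex order, is weakly continuous, and every $\mu_t$ has connected support; see \cite{Lo2} and \cite[Theorem 6.1]{BPS}.
\end{itemize}
Neither statement requires regularity of the marginals. The word ``strong'' cannot be omitted, even for Brownian marginals \cite{BLPS}.

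\medskip
Lowther's arguments use the order of the real line. Independent copies of the process cannot cross without meeting, and this makes the transition kernels Lipschitz. In higher dimensions Lipschitz martingale kernels need not exist \cite{Ju}. Beiglb\"ock, Pammer and Schachermayer \cite[Section 6]{BPS} describe the existence of continuous strong Markov martingales with given marginals in $\R^d$ as wide open, and mention a multidimensional version of Lowther's theorem as a possible goal.

The closest result is due to Pammer, Robinson and Schachermayer \cite{PRS}. They construct a strong Markov diffusion after regularising the marginals by a Gaussian convolution. They also exhibit a continuous strong Markov martingale in $\R^2$ which has Brownian marginals and is not a Brownian motion \cite[Theorem 1.3]{PRS}. A uniqueness theorem in $\R^d$ must therefore concern a smaller class of martingales.

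\subsection{Isotropic martingales and a duality estimate}

The forward equation is a single scalar equation, so one can only expect it to determine a scalar diffusion coefficient. This suggests considering continuous martingales whose covariation matrix is a multiple of the identity. We call them \emph{isotropic}. In the plane they are the conformal martingales of \cite{GS}. Their marginals increase in the subharmonic order, which is the order governing Brownian embeddings \cite{Ro,GKL} and is the convex order when $d=1$.

\medskip
The following formal computation explains why uniqueness is plausible. Suppose that $dX_t=\sqrt{a(t,X_t)}\,dW_t$, and let $\nu_t$ and $\nu'_t$ be two solutions of
\begin{equation}\label{FP}
\partial_t\nu=\tfrac12\Delta(a\nu).
\end{equation}
If $I$ denotes the Newtonian energy, that is, a squared $H^{-1}$ norm, then
\begin{equation}\label{formal}
\frac{d}{dt}I(\nu_t-\nu_t')=-2\int a\,(\nu_t-\nu_t')^2\,dx\le0 .
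\end{equation}
No derivative of $a$ appears. This duality estimate is classical for nonlinear diffusion \cite{BC} and for reaction-diffusion systems \cite{PS}. It gives uniqueness for \eqref{FP} when the difference of the solutions has a square-integrable density and $a$ is, for instance, bounded \cite{BRR,BR}. For other work on time changes and on strong Markov processes associated with a given Fokker--Planck equation, see \cite{DGPR,BCR}.

In Lowther's setting there is no equation \eqref{FP} to start from. The quadratic variation may be singular with respect to time, and the marginals may be singular with respect to Lebesgue measure. The right-hand side of \eqref{formal} then has no meaning.

\subsection{Contribution of this paper}

Theorem \ref{thm:unique} states that \emph{a strong Markov isotropic martingale in $\R^d$ is determined by its marginals}, with no further assumption. For $d=1$ this is Lowther's uniqueness theorem, of which we obtain a different and short proof. To our knowledge, the result is new for every $d\ge2$.

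We replace the product $2a\nu\nu'\,dx\,dt$ by a \emph{collision measure}, built from the compensator of the potential of one population along the paths of the other. It depends only on the two families of marginals, and it is symmetric. As in \cite{Lo1}, the strong Markov property then serves to describe an additive functional by a function of time and position. Here this is done by a form of Motoo's theorem (see \cite{Sh}). It shows that a $2\times2$ matrix of collision densities has rank at most one, which restores the sign in \eqref{formal}.

\medskip
Theorem \ref{thm:exist} gives existence for the prescribed marginals themselves, without the Gaussian regularisation of \cite{PRS}. We approximate by smooth diffusions whose transition operators preserve superharmonicity. This is the analogue of the preservation of convexity on the line, and we prove it by comparing clocks, in the spirit of \cite{Ho,JT}. A capacity argument replaces the Lipschitz property when the strong Markov property is passed to the limit. As a consequence, Dupire's formula holds in $\R^d$ for Borel scalar coefficients (Corollary \ref{cor:dupire}).

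We treat continuous paths only. We make no claim about marginals which increase in the convex order but not in the subharmonic order.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:unique} proves uniqueness and Section \ref{sec:exist} proves existence. Two technical lemmas are proved in the Appendix.

\section{Uniqueness of the process}\label{sec:unique}

Time runs over $[0,1]$, and filtrations satisfy the usual conditions. We write $\DD$ for the dyadic rationals in $[0,1]$, and $X_{\cdot\vee t}$ for the path $r\mapsto X_{\max(r,t)}$.

\begin{definition}\label{def}
A continuous $\R^d$-valued martingale $X$ is \emph{isotropic} if $\qv{X^i,X^j}=\delta_{ij}\qv X$ for a scalar process $\qv X$. It is \emph{strong Markov} if for every bounded Borel function $\Psi$ on $[0,1]\times C([0,1];\R^d)$ there is a Borel function $\psi$ on $[0,1]\times\R^d$ such that
\begin{equation}\label{SM}
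\E[\Psi(S,X_{\cdot\vee S})\mid\F_S]=\psi(S,X_S)
\end{equation}
for every stopping time $S$ with values in $(0,1]$.
\end{definition}

By iterated conditioning and the monotone class theorem, it suffices to check \eqref{SM} for the variables $g(X_T)$ on the event $\{S<T\}$, where $T\in\DD$ and $g\in C_c^\infty(\R^d)$.

\begin{theorem}\label{thm:unique}
Let $d\ge1$, and let $X$ and $X'$ be strong Markov isotropic martingales in $\R^d$. If $X_t$ and $X'_t$ have the same law for every $t$, then $X$ and $X'$ have the same law.
\end{theorem}

\begin{remark}
In particular, Brownian motion is the only strong Markov isotropic martingale with Brownian marginals. By \cite{PRS} and \cite{BLPS}, neither isotropy nor the word ``strong'' can be removed. The proof uses \eqref{SM} only at predictable times and with $\F_{S-}$ in place of $\F_S$. It therefore also applies when the strong Markov property is stated for the raw natural filtration.
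\end{remark}

We use the following notation.
\begin{itemize}
\item $G$ is the fundamental solution of $-\frac12\Delta$. Thus $G(x)$ equals $-|x|$, $-\frac1\pi\log|x|$ or $c_d|x|^{2-d}$ for $d=1$, $d=2$ or $d\ge3$, respectively.
\item $\rho_\eps$, $0<\eps\le1$, is a standard radial mollifier supported in $\{|x|\le\eps\}$, and $G_\eps=G*\rho_\eps$. Then $-\frac12\Delta G_\eps=\rho_\eps$, each $G_\eps$ is bounded above, $G_\eps\ge-C(1+|x|)$, and $G_\eps\uparrow G$ as $\eps\downarrow0$.
\item For finite measures with finite first moments, $I(\alpha,\beta)=\int G*\beta\,d\alpha$. We extend this bilinearly and put $I(\sigma)=I(\sigma,\sigma)$.
\end{itemize}
We also need some classical facts; see \cite{Do,FOT} for the potential theory. When $d=1$, polar sets are empty and the fine topology is the usual one.
\begin{enumerate}[label=(P\arabic*)]
\item An isotropic martingale can be written as $X_t=B_{\qv X_t}$, with $B$ a Brownian motion started at $X_0$. Hence, for a polar Borel set $N$, the set $\{t:X_t\in N\}$ is a.s.\ either empty or an initial interval on which $X$ is constant. If $v$ is finite and superharmonic on an open set $D$, then $v(X_t)$ is a.s.\ continuous on $\{t:X_t\in D\}$.
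\item A uniformly bounded sequence of superharmonic functions on a ball has a subsequence converging in $L^1$ to a superharmonic function. A decreasing limit of superharmonic functions, if locally bounded below, agrees with a superharmonic function outside a polar set. An inequality between superharmonic functions which holds a.e.\ holds everywhere.
\item The set $P_\alpha=\{G*\alpha=\infty\}$ is polar. If $G*\alpha$ is bounded on a compact set $K$ and $0\le\chi\le\one_K$, then $G*(\chi\alpha)$ is bounded above on $\R^d$. A measure whose potential is locally bounded above does not charge polar sets.
\item If $\alpha$ and $\beta$ have equal masses and potentials bounded above, then $I(\alpha-\beta)\ge0$, with equality only if $\alpha=\beta$.
\end{enumerate}

\subsection{Collision measures}

The Markov property is not used in this subsection. A \emph{population} is a pair $\alpha=(X,\xi)$, where $X$ is an isotropic martingale and the weight $\xi\in[0,1]$ is a Borel function of $X_0$. Its \emph{flow} $(\alpha_t)$ and its occupation measure $m^\alpha$ are defined by
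\[
\int g\,d\alpha_t=\E[\xi g(X_t)],\qquad \int F\,dm^\alpha=\E\Big[\xi\int_0^1F(t,X_t)\,d\qv X_t\Big].
\]
We call $\alpha$ \emph{tame} if $G*\alpha_0$ is bounded above.

For any isotropic martingale $Y$, It\^o's formula shows that
\begin{equation}\label{ito}
G_\eps(Y_t)+\int_0^t\rho_\eps(Y_r)\,d\qv Y_r
\end{equation}
is a local martingale. The first term is of class (D) and the second is nondecreasing, so it is a martingale. Taking $Y=X-y$ gives
\begin{equation}\label{occ}
\int\rho_\eps(x-y)\,m^\alpha([0,t]\times dx)=G_\eps*(\alpha_0-\alpha_t)(y).
\end{equation}
Therefore $m^\alpha$ is determined by the flow, and $G*\alpha_t$ is nonincreasing in $t$.

An integrable, predictable, nondecreasing, right-continuous process $A$ with $A_0=0$ is called \emph{additive} for $X$ if, for all $q<r$, the increment $A_r-A_q$ is a.s.\ a Borel function of $X_{\cdot\vee q}$.

\begin{proposition}\label{prop:coll}
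Let $\beta$ be a tame population and let $\alpha=(X,\xi)$ be any population.
\begin{itemize}
\item[(i)] The process $Z_t=G*\beta_t(X_t)$ is a c\`adl\`ag supermartingale of class (D). The predictable increasing process $A^\beta$ for which $Z+A^\beta$ is a martingale is additive for $X$. There is a polar Borel set $N_\beta$, depending only on the flow of $\beta$, such that a.s.\ $A^\beta$ has no jump at any time $t$ with $X_t\notin N_\beta$.
\item[(ii)] The \emph{collision measure}, defined by
\[
\int F\,d\Lambda^{\alpha\beta}=\E\Big[\xi\int_{(0,1]}F(t,X_t)\,dA^\beta_t\Big],
\]
depends only on the flows of $\alpha$ and $\beta$. Its total mass is $I(\alpha_0,\beta_0)-I(\alpha_1,\beta_1)$.
\item[(iii)] If $\alpha$ is tame as well, then $\Lambda^{\alpha\beta}=\Lambda^{\beta\alpha}$.
\end{itemize}
\end{proposition}

The absence of jumps comes from the following lemma, proved in Appendix \ref{appA}. Its point is that a single polar set serves for uncountably many times.

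\begin{lemma}\label{lem:qc}
Let $(v_q)$ be a monotone, uniformly bounded family of superharmonic functions on a ball $D$, indexed by the dyadic rationals of an open interval $J$. Let $v_{t\pm}$ be its pointwise one-sided limits. The set $\mathcal T$ of times $t\in J$ at which $v_{t-}$ and $v_{t+}$ differ on a set of positive Lebesgue measure is countable. Moreover, there is a polar Borel set $N$ such that
\[
v_{t-}(x)=v_{t+}(x)\qquad\text{for all }t\in J\setminus\mathcal T\text{ and all }x\in D\setminus N .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:coll}, part (i)]
Write $\beta=(Y,\eta)$, and realise $X$ and $Y$ independently on a product space. Then $X-Y$ is isotropic with $\qv{X-Y}=\qv X+\qv Y$. Apply \eqref{ito} to $X-Y$, multiply by $\eta$ and integrate out $Y$. We find that $Z^\eps+A^\eps$ is a martingale in the filtration of $X$, where $Z^\eps_t=G_\eps*\beta_t(X_t)$ and
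\begin{equation}\label{Aeps}
A^\eps_t=\int_0^t\rho_\eps*\beta_r(X_r)\,d\qv X_r+\int_{[0,t]\times\R^d}\rho_\eps(X_r-y)\,m^\beta(dr,dy).
\end{equation}
Both processes are continuous. Put $v_t=G*\beta_t$. Since $\beta$ is tame,
\begin{equation}\label{bounds}
-C(1+|x|)\le G_\eps*\beta_t(x)\le v_t(x)\le C .
\end{equation}
We have $Z^\eps\uparrow Z$. An increasing limit of right-continuous supermartingales is a.s.\ right-continuous \cite[VI.18]{DM}. Together with \eqref{bounds}, this shows that $Z$ is a c\`adl\`ag supermartingale of class (D). Let $A=A^\beta$ be given by the Doob--Meyer theorem.

We claim that, for every bounded adapted c\`adl\`ag process $H$,
\begin{equation}\label{conv}
\E\int_{(0,1]}H_{t-}\,dA^\eps_t\longrightarrow\E\int_{(0,1]}H_{t-}\,dA_t\qquad(\eps\to0).
\end{equation}
Fix $\delta>0$, and set $S_0=0$ and $S_{j+1}=\inf\{t>S_j:|H_t-H_{S_j}|>\delta\}\wedge1$. Then $|H_{t-}-H_{S_j}|\le\delta$ on $(S_j,S_{j+1}]$, and a.s.\ $S_j=1$ for large $j$. By dominated convergence,
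\[
\E[H_{S_j}(A^\eps_{S_{j+1}}-A^\eps_{S_j})]=\E[H_{S_j}(Z^\eps_{S_j}-Z^\eps_{S_{j+1}})]\longrightarrow\E[H_{S_j}(A_{S_{j+1}}-A_{S_j})].
\]
By \eqref{bounds}, uniformly in $\eps$, we have $\E A_1^\eps\le C$ and
\[
\E[A^\eps_1-A^\eps_{S_j}]=\E[Z^\eps_{S_j}-Z^\eps_1]\le C\,\E[1+|X_1|;\,S_j<1].
\]
The same bounds hold for $A$. Letting $\eps\to0$, then $j\to\infty$, and then $\delta\to0$ proves \eqref{conv}.

Let $U$ be a bounded random variable and take $H_t=\E[U\mid\F_t]\one_{[q,r)}(t)$. Since $A^\eps$ and $A$ are predictable, \eqref{conv} says that $A^\eps_r-A^\eps_q\to A_r-A_q$ weakly in $L^1$. By \eqref{Aeps}, the left-hand side is a.s.\ a Borel function of $X_{\cdot\vee q}$. Such variables form a closed, hence weakly closed, subspace of $L^1$. Thus $A$ is additive.

Finally, extend $v_t$ to $t\in\R$ by constants outside $[0,1]$. The map $t\mapsto v_t$ is continuous in the sense of distributions. Lemma \ref{lem:qc}, applied on a sequence of balls with $\mathcal T=\emptyset$, gives a polar set $N_\beta$ such that $t\mapsto v_t(x)$ is continuous for $x\notin N_\beta$. For dyadic $q<r<q'$,
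\[
v_{q'}(X_r)\le Z_r\le v_q(X_r),
\]
and the outer terms are continuous in $r$ by (P1). Hence a.s.\ $Z$ is continuous at every $t$ with $X_t\notin N_\beta$. The jump process of $A$ is the predictable projection of $Z_{t-}-Z_t$, and the set $\{X_t\notin N_\beta\}$ is predictable. So $A$ has no jumps on this set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coll}, parts (ii) and (iii)]
The total mass is $\E[\xi(Z_0-Z_1)]$, as stated. Let $F$ be bounded and uniformly continuous. By \eqref{Aeps} and \eqref{conv},
\begin{equation}\label{symm}
\int F\,d\Lambda^{\alpha\beta}=\lim_{\eps\to0}\int F(t,x)\rho_\eps(x-y)\big[m^\alpha(dt,dx)\beta_t(dy)+m^\beta(dt,dy)\alpha_t(dx)\big].
\end{equation}
By \eqref{occ}, the right-hand side depends only on the two flows. Exchanging $\alpha$ and $\beta$ amounts to replacing $F(t,x)$ by $F(t,y)$. This does not change the limit, because $|x-y|\le\eps$ and the integral with $F=1$ equals $\E[\xi A_1^\eps]\le C$.
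\end{proof}

\subsection{Duality method}

The strong Markov property enters through the following time-inhomogeneous form of Motoo's theorem. A proof is given in Appendix \ref{appB}.

\begin{lemma}\label{lem:motoo}
Let $X$ be strong Markov, let $A'$ and $A''$ be additive for $X$, and put $A=A'+A''$. Let $N$ be a Borel set such that a.s.\ $A$ has no jump at times $t$ with $X_t\notin N$. Then there is a Borel function $k:[0,1]\times\R^d\to[0,1]$ such that, almost surely,
\[
dA'_t=k(t,X_t)\,dA_t\qquad\text{on }\{t:X_t\notin N\}.
\]
\end{lemma}

We can now prove the rigorous form of \eqref{formal}.

\begin{proposition}\label{prop:dual}
Let $X$ and $X'$ be strong Markov isotropic martingales with the same marginals. Let $\nu=(X,\xi)$ and $\nu'=(X',\xi')$ be tame populations. Then
\[
I(\nu_1-\nu_1')\le I(\nu_0-\nu_0').
\]
\end{proposition}

\begin{proof}
The populations $(X,1)$ and $(X',1)$ have the same flow. By Proposition \ref{prop:coll}(ii) they give the same collision measures with $\nu$ and $\nu'$, which we denote by $\Lambda^{\mu\nu}$ and $\Lambda^{\mu\nu'}$.

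Put $N=N_\nu\cup N_{\nu'}$ and restrict all collision measures to $(0,1]\times N^c$. This does not change $\Lambda^{\nu\nu}$, $\Lambda^{\nu'\nu'}$ or $\Lambda^{\nu\nu'}$, since by (P1) and (P3) a tame population never visits $N$. As $\xi,\xi'\le1$, these three measures are dominated by $\Lambda=\Lambda^{\mu\nu}+\Lambda^{\mu\nu'}$. Using Proposition \ref{prop:coll}(iii), write
\[
\Lambda^{\mu\nu}=p\Lambda,\qquad\Lambda^{\nu\nu}=b\Lambda,\qquad\Lambda^{\nu'\nu'}=b'\Lambda,\qquad\Lambda^{\nu\nu'}=\Lambda^{\nu'\nu}=c\Lambda .
\]

Apply Lemma \ref{lem:motoo} to $X$, with $A'=A^\nu$ and $A''=A^{\nu'}$. It gives one function $k$ such that
\[
\Lambda^{\alpha\nu}=k\,(\Lambda^{\alpha\nu}+\Lambda^{\alpha\nu'})
\]
for every population $\alpha$ carried by $X$. The choice $\alpha=(X,1)$ shows that $k=p$ $\Lambda$-a.e. The choice $\alpha=\nu$ then gives $b=p(b+c)$. The same argument for $X'$, with $\alpha=(X',1)$ and $\alpha=\nu'$, gives $c=p(c+b')$. Hence, $\Lambda$-a.e.,
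\[
(1-p)b=pc,\qquad pb'=(1-p)c .
\]
If $p\in\{0,1\}$, then $c=0$. Otherwise
\[
b+b'=\Big(\frac p{1-p}+\frac{1-p}p\Big)c\ge2c .
\]
In both cases $b+b'-2c\ge0$. The formula for the total masses yields
\[
I(\nu_0-\nu_0')-I(\nu_1-\nu_1')=\int(b+b'-2c)\,d\Lambda\ge0.\qedhere
\]
\end{proof}

\subsection{Identification of the law}

It remains to remove the tameness assumption. The only difficulty is mass which starts on a polar set.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\mu_t$ be the common marginals, and let $P=\bigcup_{s\in\DD}P_{\mu_s}$, which is polar. Fix $0<s<t$ in $\DD$, a compact set $K$ on which $G*\mu_s$ is bounded, and a Borel function $0\le\chi\le\one_K$. Apply Proposition \ref{prop:dual} on the interval $[s,t]$ with the weights $\chi(X_s)$ and $\chi(X_s')$. The two populations are tame by (P3), and they have the same initial measure. By (P4),
\[
\E[\chi(X_s)g(X_t)]=\E[\chi(X_s')g(X_t')]
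\]
for all bounded Borel $g$. Such sets $K$ exhaust $\mu_s$ on $P^c$. So the transition kernels of $X$ and $X'$ from $s$ to $t$ agree $\mu_s$-a.e.\ on $P^c$.

By (P1), a path which is outside $P$ at time $s$ stays outside $P$. The Markov property and path continuity now show that the sub-probability measure
\[
Q_s=\PP(X_{\cdot\vee s}\in\cdot\,,\ X_s\notin P)
\]
is the same for $X$ and $X'$, for every positive $s\in\DD$.

On $\{X_1\notin P\}$, let $S_n$ be the first positive multiple of $2^{-n}$ at which $X$ is outside $P$. The law of $X_{\cdot\vee S_n}$ on $\{S_n=s\}$ is $Q_s$ minus the image of $Q_{s-2^{-n}}$ under $\omega\mapsto\omega_{\cdot\vee s}$. For $s=2^{-n}$ the second term is absent. Thus the law of $X_{\cdot\vee S_n}$ on $\{X_1\notin P\}$ is the same for both processes. Since $X$ is constant on $[0,S_n-2^{-n}]$, we have $X_{\cdot\vee S_n}\to X$ uniformly. So the law of $X$ on $\{X_1\notin P\}$ is also the same for both.

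On $\{X_1\in P\}$ the path is constant, and its law is given by the restriction of $\mu_1$ to $P$.
\end{proof}

\section{Existence of the process}\label{sec:exist}

Let $(\mu_t)_{t\in[0,1]}$ be probability measures on $\R^d$ with finite second moments. Our first assumption is necessary, by It\^o's formula.
\begin{enumerate}[label=(A\arabic*)]
\item The map $t\mapsto\mu_t$ is weakly continuous, and $\int\phi\,d\mu_t$ is nondecreasing in $t$ for every smooth subharmonic $\phi$ with bounded second derivatives.
\end{enumerate}
Taking $\phi=-G_\eps(x-\cdot)$, we see that
\[
u_t=G*\mu_0-G*\mu_t,
\]
defined where $G*\mu_0<\infty$, is nonnegative and nondecreasing in $t$. We further assume:
\begin{enumerate}[label=(A\arabic*),start=2]
\item For $t>0$, the measure $\mu_t$ does not charge polar sets.
\item For $0<t<1$, every nonempty finely open Borel subset of $\{u_t>0\}$ has positive $\mu_t$-measure.
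\end{enumerate}
Nonempty finely open sets have positive Lebesgue measure. Hence (A2) and (A3) hold if, for $t>0$, $\mu_t$ has a density which is positive a.e.\ on $\{u_t>0\}$. For $d=1$, (A2) is void and (A3) holds whenever the supports are connected. The initial law may be a Dirac mass.

\begin{theorem}\label{thm:exist}
Assume (A1), (A2) and (A3). Then there is a strong Markov isotropic martingale with marginals $(\mu_t)$. It is unique in law.
\end{theorem}

\begin{corollary}[Dupire's formula]\label{cor:dupire}
Let $a:[0,1]\times\R^d\to[0,\infty)$ be Borel. Let $(\mu_t)$ be a weakly continuous distributional solution of $\partial_t\mu=\frac12\Delta(a\mu)$, with finite second moments and $\iint a\,d\mu_t\,dt<\infty$. Assume (A2) and (A3). Then $dX_t=\sqrt{a(t,X_t)}\,dW_t$ has a weak solution with marginals $(\mu_t)$ which is strong Markov in its own filtration. It is unique in law among such solutions.
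\end{corollary}

\begin{remark}
Neither (A2) nor (A3) can simply be dropped. For (A3), take $d=1$ and $\mu_t=(1-t)\delta_0+\frac t2(\delta_{-1}+\delta_1)$. No continuous process has these marginals.

For (A2), let $d\ge2$ and let $\mu_t$ be the law of $W_{(t-V)^+}$, where $V$ is uniform on $(0,1)$ and independent of $W$. By (P1), any isotropic martingale with these marginals leaves the origin for good at a uniformly distributed time $S$. Let $\Psi(t,\omega)$ be the indicator that $\omega$ is nonconstant on every interval $[t,t+\delta]$. Then \eqref{SM} at time $S$ gives $\psi(t,0)=1$ for a.e.\ $t$, whereas \eqref{SM} at deterministic times gives $\psi(t,0)=0$.

We do not claim that (A3) is necessary.
\end{remark}

We first record some properties of $u_t$. For a smooth radial cutoff $0\le\chi\le1$ with compact support, the function $\phi=G*\chi(0)-G*\chi$ satisfies $0\le\phi\le|x|^2/d$. Therefore
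\[
\int u_1\chi\,dx=\int\phi\,d(\mu_1-\mu_0)\le\frac1d\int|x|^2\,d\mu_1,
\]
and $u_1\in L^1(\R^d)$. We have $\frac12\Delta u_t=\mu_t-\mu_0$. The one-sided limits of $u_t$ in time are integrable and have the same Laplacian as $u_t$, so $t\mapsto u_t$ is continuous in $L^1$. In particular $e(t)=\int u_t\,dx$ is continuous.

For fixed $x$, the function $t\mapsto G*\mu_t(x)=\sup_\eps G_\eps*\mu_t(x)$ is nonincreasing and lower semicontinuous, hence right-continuous. Thus
\[
m(dt,dx)=d_tu_t(x)\,dx
\]
is a finite measure. It is carried by $\{(t,x):u_t(x)>0\}$ and gives no mass to any set $\{t\}\times\R^d$. If $e(1)=0$, the constant process proves the theorem. We assume from now on that $e(1)>0$.

\subsection{The approximating diffusions}

Let $\lambda:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. For $t\in[j2^{-n},(j+1)2^{-n}]$ put
\[
\bar\mu_t=(1-\lambda(2^nt-j))\,\mu_{j2^{-n}}+\lambda(2^nt-j)\,\mu_{(j+1)2^{-n}},
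\]
and define $\bar u_t$ in the same way. Then $\partial_t\bar\mu=\frac12\Delta\partial_t\bar u$ and $0\le\partial_t\bar u_t\le C_nu_1$.

Let $\kappa$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. Let $\kappa^n_t$ be the convolution of $n^d\kappa(n\,\cdot)$ with the centred Gaussian of covariance $tn^{-3}\mathrm{Id}$. Each spatial derivative of $\kappa^n_t$ is bounded by a multiple of $\kappa^n_t$, the multiple depending on $n$. Moreover,
\[
\partial_t\kappa_t^n=\tfrac12n^{-3}\Delta\kappa_t^n,\qquad\|\partial_t\kappa^n_t\|_{L^1}\le C/n .
\]
Define
\[
p^n_t=\kappa^n_t*\Big(\big(1-\tfrac1n\big)\bar\mu_t+\frac{u_1}{n\,e(1)}\Big),\qquad
a^n(t,\cdot)=\frac1{n^3}+\big(1-\tfrac1n\big)\frac{\kappa^n_t*\partial_t\bar u_t}{p^n_t}.
\]
Then $\partial_tp^n=\frac12\Delta(a^np^n)$. Because of the term $u_1/(n\,e(1))$ in $p^n$, the smooth function $a^n$ satisfies $n^{-3}\le a^n\le C_n$ and has bounded spatial derivatives. For such a coefficient the forward equation has a unique weakly continuous probability solution. Hence the solution of
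\[
dX^n_t=\sqrt{a^n(t,X^n_t)}\,dW_t,\qquad X^n_0\sim p^n_0,
\]
has marginals $p^n_t$, and these converge weakly to $\mu_t$.

The occupation measure of $X^n$ on $[0,t]$ has density
\[
u^n_t=\int_0^ta^n(r,\cdot)p^n_r\,dr=\frac1{n^3}\int_0^tp^n_r\,dr+\big(1-\tfrac1n\big)\Big(\kappa^n_t*\bar u_t-\int_0^t\partial_r\kappa^n_r*\bar u_r\,dr\Big).
\]
Consequently
\begin{equation}\label{un}
u^n_t\to u_t\quad\text{in }L^1(\R^d)\qquad(t\in\DD).
\end{equation}
In particular $\E\qv{X^n}_1$ is bounded. By Doob's inequality and the tightness of the initial laws,
\begin{equation}\label{doob}
\lim_{R\to\infty}\sup_n\PP(\|X^n\|_\infty\ge R)=0 .
\end{equation}

\subsection{Estimates uniform in $n$}

Let $D=\{|x|<R\}$ with $R\in\mathbb N$, and let $T\in\DD$. For smooth $g$ and $x\in D$, put
\[
f^n[g](t,x)=\E_{t,x}\,g(X^n_{T\wedge\zeta})\qquad(t\le T).
\]
Here the diffusion starts from $x$ at time $t$, and $\zeta$ is its exit time from $D$. For $t>T$ we put $f^n[g]=g$.

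\begin{proposition}\label{prop:est}
Assume (A1), (A2) and (A3).
\begin{itemize}
\item[(i)] If $\Delta g\le0$ in $D$, then $f^n[g]$ is nondecreasing in $t$, and it is continuous and superharmonic in $x$.
\item[(ii)] Let $v^n$ be continuous, uniformly bounded and superharmonic on $D$, and suppose that $v^n\to v$ in $L^1(D)$ with $v$ superharmonic. Then, for positive $q\in\DD$, smooth $\phi$ and $0\le\chi\in C_c^\infty(D)$,
\[
\int\chi|v^n-\phi|\,p^n_q\,dx\longrightarrow\int\chi|v-\phi|\,d\mu_q .
\]
The same holds for differences of two such sequences.
\item[(iii)] The laws of $(X^n,\qv{X^n})$ are tight on $C([0,1];\R^{d+1})$.
\end{itemize}
\end{proposition}

We prove the three parts in turn. The third uses the first two.

\subsubsection{Comparison of clocks}

\begin{proof}[Proof of Proposition \ref{prop:est}, part (i)]
Put $a^n(r,\cdot)=a^n(1,\cdot)$ for $r\ge1$. Let $B$ be a Brownian motion started at $x$, and let $\theta^t$ solve
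\[
\frac{d\theta^t_s}{ds}=\frac1{a^n(\theta^t_s,B_s)},\qquad\theta_0^t=t .
\]
The composition of $B$ with the inverse of $\theta^t$ is the diffusion started from $(t,x)$. Thus, with $f=f^n[g]$,
\[
f(t,x)=\E\,g(B_{\tau^t\wedge\zeta_B}),\qquad\tau^t=\inf\{s:\theta^t_s\ge T\},
\]
where $\zeta_B$ is the exit time of $B$ from $D$. Both $\tau^t$ and $\zeta_B$ are a.s.\ continuous at any given starting point, so $f$ is continuous in $x$.

Solutions of the differential equation do not cross, so $\tau^t$ is nonincreasing in $t$. Since $g(B_{\cdot\wedge\zeta_B})$ is a bounded supermartingale, $f$ is nondecreasing in $t$.

Let $S$ be the exit time of $B$ from a ball centred at $x$ whose closure lies in $D$. Monotonicity in $t$, the strong Markov property of $(\theta^t,B)$ and optional sampling give
\[
\E f(t,B_S)\le\E f(\theta^t_S,B_S)=\E\,g(B_{(\tau^t\vee S)\wedge\zeta_B})\le f(t,x).
\]
Hence $f(t,\cdot)$ is superharmonic.
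\end{proof}

\subsubsection{Integration against the marginals}

\begin{proof}[Proof of Proposition \ref{prop:est}, part (ii)]
By Caccioppoli's inequality, $w_n=\chi|v^n-\phi|$ is bounded in $H^1(\R^d)\cap L^\infty$. It converges in $L^2$ to the quasi-continuous function $w=\chi|v-\phi|$. Therefore $\kappa^n_q*w_n$ is uniformly bounded and converges weakly to $w$ in $H^1$. For large $n$,
\[
\int w_np^n_q\,dx=\int\kappa^n_q*w_n\,d\mu_q+O(1/n).
\]
By (A2) and (P3), $\mu_q$ is a limit in total variation of compactly supported measures with potentials bounded above. These measures belong to $H^{-1}$, and they act on $H^1$ by integration of quasi-continuous representatives \cite[Section 2.2]{FOT}. The assertion follows. The argument for differences is identical.
\end{proof}

\subsubsection{Tightness}

\begin{proof}[Proof of Proposition \ref{prop:est}, part (iii)]
For $x\in D$ and $t\le T$ put
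\[
\ell^n(t,T,x)=\E_{t,x}\big[\qv{X^n}_{T\wedge\zeta}-\qv{X^n}_t\big]=-\frac{|x|^2}d-f^n\big[-|\cdot|^2/d\big](t,x),
\]
and put $\ell^n=0$ outside $D$. Then $0\le\ell^n\le(R^2-|x|^2)^+/d$, and $\ell^n$ is nondecreasing in $T$. By part (i), $\ell^n$ is nonincreasing in $t$, and $\ell^n+|x|^2/d$ is subharmonic in $D$. It is subharmonic on all of $\R^d$, because $\ell^n$ is continuous, nonnegative and zero outside $D$.

It suffices to show that every subsequence has a tight subsequence. By (P2) we may assume that
\[
\ell^n(q,T,\cdot)\to\ell(q,T,\cdot)\quad\text{in }L^1
\]
for all $R\in\mathbb N$ and all $q<T$ in $\DD$, where $\ell+|x|^2/d$ is subharmonic. The bounds and the monotonicity carry over to $\ell$. We have
\[
\int\ell^n(q,T,\cdot)\,p^n_q\,dx\le\E\big[\qv{X^n}_T-\qv{X^n}_q\big]=\|u^n_T-u^n_q\|_{L^1}.
\]
Part (ii) with $\chi\uparrow\one_D$, together with \eqref{un}, gives
\begin{equation}\label{ellmass}
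\int\ell(q,T,\cdot)\,d\mu_q\le e(T)-e(q)\qquad(q>0).
\end{equation}

Let $t\in(0,1)\setminus\DD$, and let $t_j^-<t<t_j^+$ be the adjacent multiples of $2^{-j}$. Let $\ell_t$ be the decreasing limit of $\ell(t_j^-,t_j^+,\cdot)$. Then $\ell_t$ is bounded and vanishes outside $D$, and $\ell_t+|x|^2/d$ is subharmonic. We claim that
\begin{equation}\label{nohole}
\ell_t=0\quad\text{on }\{u_t>0\}.
\end{equation}
The measure $\sigma=\frac12\Delta\ell_t+\one_D\,dx$ is nonnegative and compactly supported, and
\[
\ell_t=G*\one_D-G*\sigma .
\]
So $G*\sigma$ is locally bounded and grows at most linearly. Hence $\sigma$ does not charge polar sets, and each $G*\mu_s$ is $\sigma$-integrable. As $s\uparrow t$, we have $G*\mu_s\downarrow G*\mu_t$ outside a polar set, by (P2) and the $L^1$-continuity of $u$. Fubini's theorem and monotone convergence give
\[
\int G*\sigma\,d\mu_s\to\int G*\sigma\,d\mu_t .
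\]
The same convergence holds for the continuous function $G*\one_D$, since the second moments are bounded. By \eqref{ellmass},
\[
\int\ell_t\,d\mu_t=\lim_j\int\ell_t\,d\mu_{t_j^-}\le\lim_j\big(e(t_j^+)-e(t_j^-)\big)=0 .
\]
The set $\{\ell_t>0\}\cap\{u_t>0\}$ is thus finely open and $\mu_t$-null. By (A3) it is empty, which proves \eqref{nohole}. In particular $\ell_t(x)=0$ for $m$-a.e.\ $(t,x)$.

Now fix $j$ and put $s_i=i2^{-j}$. Let $\zeta_i$ be the first time from $s_i$ on at which $X^n\notin D$, and put
\[
L_i=\qv{X^n}_{s_{i+1}\wedge\zeta_i}-\qv{X^n}_{s_i}.
\]
By the Markov property and the monotonicity of $\ell^n$,
\[
\E L_i^2=2\,\E\int_{s_i}^{s_{i+1}\wedge\zeta_i}\ell^n(r,s_{i+1},X^n_r)\,d\qv{X^n}_r\le2\int\ell^n(s_i,s_{i+1},x)\,(u^n_{s_{i+1}}-u^n_{s_i})(x)\,dx .
\]
Summing over $i$ and using \eqref{un}, we obtain
\[
\limsup_n\sum_i\E L_i^2\le2\int\ell(t_j^-,t_j^+,x)\,m(dt,dx).
\]
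The right-hand side tends to $0$ as $j\to\infty$, by dominated convergence. Hence, for every $\delta>0$,
\[
\limsup_{j}\,\limsup_n\,\PP\Big(\max_i\big(\qv{X^n}_{s_{i+1}}-\qv{X^n}_{s_i}\big)>\delta\Big)\le\sup_n\PP(\|X^n\|_\infty\ge R).
\]
Letting $R\to\infty$ and using \eqref{doob} shows that $\qv{X^n}$ is tight. Since $X^n$ is a Brownian motion with a tight initial law, run on the clock $\qv{X^n}$, it is tight as well.
\end{proof}

\subsection{Passing to the limit $n\to\infty$}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Along a subsequence, $(X^n,\qv{X^n})$ converges in law. The limit $X$ of the first component has marginals $\mu_t$. It is a martingale, because the martingales $X^n-X^n_0$ are bounded in $L^2$. A limit in law of continuous local martingales is a local martingale \cite[IX.1.19]{JS}. Applying this to
\[
(X^n-X^n_0)\otimes(X^n-X^n_0)-\qv{X^n}\,\mathrm{Id}
\]
shows that $X$ is isotropic. Let $(\F^0_t)$ be the natural filtration of $X$ and $(\F_t)$ its usual augmentation. We verify the strong Markov property in three steps.

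\medskip
\noindent\emph{Step 1: dyadic times.} Fix $T\in\DD$, $g\in C_c^\infty(\R^d)$ and $R\in\mathbb N$. Write $g=g_1-g_2$ with $g_2=-M|x|^2$, where $M$ is so large that $g_1$ and $g_2$ are both superharmonic. Along a further subsequence,
\[
f^n[g_i](q,\cdot)\to v^i_q\quad\text{in }L^1(D)
\]
for $i=1,2$ and all dyadic $q<T$. The functions $v_q^i$ are superharmonic, uniformly bounded and nondecreasing in $q$. Put $f_q=v^1_q-v^2_q$.

Let $0<q<T$ be dyadic and let $0\le\chi\in C_c^\infty(D)$. Let $\Phi\ge0$ be a bounded continuous function of the path up to time $q$. The Markov property of $X^n$ gives
\[
\big|\E\big[\Phi(X^n)\chi(X^n_q)\big(g(X^n_T)-f^n[g](q,X^n_q)\big)\big]\big|\le2\|g\|_\infty\,\E\big[\Phi(X^n)\chi(X_q^n);\,\|X^n\|_\infty\ge R\big].
\]
Choose a smooth $\phi$ close to $f_q$ in $L^1(\chi\mu_q)$. By Proposition \ref{prop:est}(ii), replacing $f^n[g](q,\cdot)$ by $\phi$ causes a small error for all large $n$. So the left-hand side converges to the same expression with $X$ and $f_q$. The event on the right is closed, and the portmanteau theorem applies. We conclude that, on $\{X_q\in D\}$,
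\begin{equation}\label{fixed}
\big|\E[g(X_T)\mid\F^0_q]-f_q(X_q)\big|\le2\|g\|_\infty\,\PP(\|X\|_\infty\ge R\mid\F^0_q).
\end{equation}

\medskip
\noindent\emph{Step 2: right limits along the path.} Let $v$ be either $v^1$ or $v^2$. We claim that, almost surely, for all $t\in(0,T)$ with $X_t\in D$,
\begin{equation}\label{right}
v_q(X_q)\longrightarrow v_{t+}(X_t)\qquad(q\downarrow t,\ q\in\DD).
\end{equation}
Take $\mathcal T$ and $N$ from Lemma \ref{lem:qc}. For each $t\in\mathcal T$, (P2) gives a superharmonic function $\hat v_t$ equal to $v_{t+}$ outside a polar set. Add these countably many sets to $N$. By (A2) and (P1), a.s.\ $X_t\notin N$ for all $t>0$. Also, a.s.\ all the functions $v_q$, $q\in\DD$, and $\hat v_t$, $t\in\mathcal T$, are continuous along the path while it is in $D$.

For $t<q<q'$ we have $v_q(X_q)\le v_{q'}(X_q)$. So the upper limit in \eqref{right} is at most $\inf_{q'>t}v_{q'}(X_t)=v_{t+}(X_t)$. If $t\notin\mathcal T$, comparison with $v_{q'}$ for $q'<t$ shows that the lower limit is at least $v_{t-}(X_t)=v_{t+}(X_t)$. If $t\in\mathcal T$, comparison with $\hat v_t\le v_q$ shows that it is at least $\hat v_t(X_t)=v_{t+}(X_t)$. This proves \eqref{right}.

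\medskip
\noindent\emph{Step 3: stopping times.} Put $\psi_R(t,x)=v^1_{t+}(x)-v^2_{t+}(x)$ on $(0,T)\times D$, and $\psi_R=0$ elsewhere. Let $S>0$ be a stopping time, and let $S_j$ be the smallest multiple of $2^{-j}$ strictly larger than $S$. Let $E\in\F_S$ be contained in $\{S<T,\ X_S\in D\}$.

Up to a null set, $E\cap\{S_j=q\}$ belongs to $\F^0_q$. Integrate \eqref{fixed} over $E\cap\{S_j=q,\ X_q\in D\}$, sum over $q<T$, and let $j\to\infty$. By \eqref{right} and dominated convergence,
\[
\big|\E[g(X_T)-\psi_R(S,X_S);\,E]\big|\le2\|g\|_\infty\,\PP(E,\ \|X\|_\infty\ge R).
\]
Hence, on $\{S<T,\ |X_S|<R\}$,
\[
\big|\E[g(X_T)\mid\F_S]-\psi_R(S,X_S)\big|\le2\|g\|_\infty\,\PP(\|X\|_\infty\ge R\mid\F_S).
\]
The right-hand side decreases to $0$ a.s.\ as $R\to\infty$. Therefore $\E[g(X_T)\mid\F_S]=\psi(S,X_S)$ on $\{S<T\}$, where $\psi=\limsup_R\psi_R$ does not depend on $S$. Thus $X$ is strong Markov. Uniqueness follows from Theorem \ref{thm:unique}.
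\end{proof}

\begin{remark}
By uniqueness, the whole sequence $X^n$ converges in law to $X$. If $\mu_0$ does not charge polar sets either, then \eqref{SM} also holds for stopping times which may vanish. To see this, treat $t=0$ in Step 2 like a point of $\mathcal T$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:dupire}]
Testing the equation with cutoffs of subharmonic functions gives (A1). Let $X$ be the process of Theorem \ref{thm:exist}. Its occupation measure on $[0,t]$ and the measure $\int_0^ta(r,\cdot)\mu_r\,dr$ are finite and have the same Laplacian, so they coincide.

Apply Lemma \ref{lem:motoo} with $A'=\qv X$, $A''_t=t$ and $N=\emptyset$. Taking expectations gives $a=k(1+a)$ a.e.\ for the measure $(1+a)\mu_t\,dt$. Hence, almost surely,
\[
d\qv X_t=\frac a{1+a}(t,X_t)\,(d\qv X_t+dt),
\]
that is, $d\qv X_t=a(t,X_t)\,dt$. So $X$ solves the stochastic equation on an extension of the probability space. Conversely, every weak solution with marginals $(\mu_t)$ is an isotropic martingale, and Theorem \ref{thm:unique} gives uniqueness.
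\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:qc}}\label{appA}

Reversing time and adding a constant, we may assume that $v_q\ge0$ is nonincreasing in $q$. The monotone function $q\mapsto\int_Dv_q\,dx$ has countably many jumps, so $\mathcal T$ is countable. By (P2), the set $\{v_{t-}\ne v_{t+}\}$ is polar for each fixed $t\notin\mathcal T$.

Let $D'$ be a smaller concentric ball. Choose a concave quadratic function $\phi$ which vanishes on $\partial D$ and dominates all $v_q$ on $D'$. Let $G_D$ be the Green function of $D$ and $I_D$ the Green energy. The function $w_q=\min(v_q,\phi)$ is a Green potential $G_D\sigma_q$. Since $w_q\le\phi$, we have $I_D(\sigma_q)\le E_0$, where $E_0$ is the energy of $\phi$. For $q<r$,
\[
I_D(\sigma_q-\sigma_r)=I_D(\sigma_q)-I_D(\sigma_r)-2\int(w_q-w_r)\,d\sigma_r\le I_D(\sigma_q)-I_D(\sigma_r).
\]
Consequently, for every finite sequence $q_0<q_1<\cdots$,
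\begin{equation}\label{qv}
\sum_iI_D(\sigma_{q_i}-\sigma_{q_{i+1}})\le E_0 .
\end{equation}

Fix $\delta>0$ and a compact interval $J'\subset J$. Let $E$ be the set of $x\in D'$ such that $v_{t-}(x)-v_{t+}(x)\ge\delta$ for some $t\in J'\setminus\mathcal T$. For each $x$ there are finitely many such $t$. By the Lusin--Novikov theorem, $E$ is Borel and we can select one of these times, $t(x)$, in a Borel way. It suffices to show that $E$ is polar.

Suppose that it is not. Then $E$ carries a probability measure $\eta$ with $I_D(\eta)<\infty$. This measure does not charge polar sets, so $\eta\{x:t(x)=t\}=0$ for every $t$. Take dyadic points $q_0<q_1<\cdots$ of $J$ with mesh $h$ whose span covers $J'$. Let $\eta_i$ be the restriction of $\eta$ to $\{q_i<t(x)<q_{i+1}\}$. The Cauchy--Schwarz inequality for the energy and \eqref{qv} give
\[
\delta\le\sum_i\int(w_{q_i}-w_{q_{i+1}})\,d\eta_i\le E_0^{1/2}\Big(\sum_iI_D(\eta_i)\Big)^{1/2}.
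\]
On the other hand,
\[
\sum_iI_D(\eta_i)\le\iint_{\{|t(x)-t(y)|\le h\}}G_D(x,y)\,\eta(dx)\,\eta(dy).
\]
This tends to $0$ as $h\to0$, because $G_D$ is $\eta\otimes\eta$-integrable and $\{t(x)=t(y)\}$ is $\eta\otimes\eta$-null. This is a contradiction. \qed

\section{Proof of Lemma \ref{lem:motoo}}\label{appB}

For $t\in(0,1)$, let $r_n(t)$ be the smallest multiple of $2^{-n}$ strictly larger than $t$. By right-continuity,
\[
A_{r_n(t)}-A_t=\lim_{j\to\infty}\big(A_{r_n(t)}-A_{r_j(t)}\big).
\]
Only countably many increments occur on the right. By additivity, outside a single null set the left-hand side is a Borel function of $(t,X_{\cdot\vee t})$, simultaneously for all $t$. The same is true for $A'$. Hence there is a Borel function $\Psi$ with values in $[0,1]$ such that a.s., for all $t\in(0,1)$,
\[
\Psi(t,X_{\cdot\vee t})=\limsup_{n\to\infty}\frac{A'_{r_n(t)}-A'_t}{A_{r_n(t)}-A_t},\qquad\text{with }\frac00=0 .
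\]
Apply Lebesgue's differentiation theorem after the change of time given by the inverse of $A$. It shows that this quantity equals $dA'/dA$ at $dA$-a.e.\ time $t$ which is not a jump time of $A$. Therefore
\[
dA'_t=\Psi(t,X_{\cdot\vee t})\,dA_t\qquad\text{on }\{t:X_t\notin N\}.
\]

Let $k$ be the function $\psi$ associated with $\Psi$ in \eqref{SM}, truncated to $[0,1]$. The process $k(t,X_t)$ is predictable. By \eqref{SM}, it is the predictable projection of $\Psi(t,X_{\cdot\vee t})$ on $(0,1]$. Since $A$ is predictable, for every bounded predictable $H$,
\[
\E\int H_t\one_{\{X_t\notin N\}}\,dA'_t=\E\int H_t\one_{\{X_t\notin N\}}\,k(t,X_t)\,dA_t .
\]
Two predictable increasing processes which induce the same measure on the predictable $\sigma$-field are indistinguishable \cite[Chapter VI]{DM}. This proves the lemma. \qed

\end{document}
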